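# Anderson operators in the full subcritical regime from the semigroup law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Ferdinand, Mackowiak and Minguella on Anderson operators built on the fractional Laplacian, in finite and infinite volume, and on the harmonic oscillator. The renormalised heat kernel is obtained by summing its expansion in powers of the noise. Each term is bounded using the Gaussian Poincaré inequality and the semigroup law, and the semigroup law then forces the terms to decay factorially. This gives a pointwise comparison with the free heat kernel. The Besov estimates, the Weyl law and the holomorphic calculus are deterministic consequences of that comparison.

## 1 Introduction and main results

This paper concerns random Schrödinger operators of the formal type $A=D-\xi+\infty$, where $D$ has order $\alpha\in(0,2]$ and $\xi$ is a Gaussian distribution of regularity just below $\beta-\alpha$. Fix a smooth compactly supported $\rho$ with integral one. For $\varepsilon\in(0,1]$ put $\rho_\varepsilon=\varepsilon^{-d}\rho(\cdot/\varepsilon)$ and $\xi_\varepsilon=\rho_\varepsilon*\xi$. The problem is to find deterministic constants $\mathfrak C_\varepsilon$ for which the operators $A_\varepsilon=D-\xi_\varepsilon+\mathfrak C_\varepsilon$ converge, together with the solutions of

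$$(\partial_t+D)u_\varepsilon=(\xi_\varepsilon-\mathfrak C_\varepsilon)u_\varepsilon. \tag{1.1}$$

We write $S^\varepsilon_t$ for the solution operator of (1.1) and $P_t=e^{-tD}$. The assumptions are those of [FMM].

**Assumption 1.** The noise $\xi$ is centred, stationary and Gaussian, with

$$\mathbb E\,\xi(f)^2=\int\langle k\rangle^{2\alpha-2\beta-d}|\hat f(k)|^2\,dk,\qquad 0\vee(\alpha/2-d/4)<\beta\le\alpha/2 .$$

Here $dk$ is the Plancherel measure on $\mathbb Z^d$ or $\mathbb R^d$.

**Assumption 2.** One of the following holds.

- **(I)** The space is $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, and $D=(m^2-\Delta)^{\alpha/2}$ with $m\ge0$.
- **(II)** The space is $\mathbb R^d$, and $D=(m^2-\Delta)^{\alpha/2}$, with $m>0$ if $\alpha<2$.
- **(III)** The space is $\mathbb R^d$, $\alpha=2$ and $D=-\Delta+|x|^2$.

### 1.1 Main results

Let $\phi(x)=\langle x\rangle^{1/2}$. Put $e_\ell=e^{\ell\phi}$ in case (II) and $e_\ell=1$ otherwise. In case (III), the Besov and Sobolev spaces are those of the harmonic oscillator (Section 1.4). A deterministic sequence $(\varepsilon_j)$ is called *fast* if $0<\varepsilon_j\le2^{-j}$.

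**Theorem 1.1.** *There are deterministic constants $\mathfrak C_\varepsilon\to+\infty$ and a random semigroup $(S_t)$, the latter independent of $\rho$, with the following properties. Let $1\le r\le p\le\infty$, $q,q'\in[1,\infty]$ and $\sigma,\gamma\ge0$ satisfy*

$$\varsigma:=\beta-\sigma-\gamma-d(1/r-1/p)>0,$$

*and let $\eta,T>0$ and $\ell\in\mathbb R$.*

1. *In probability as $\varepsilon\to0$, and almost surely along every fast sequence,*
$$\sup_{0<t\le T}t^{-(\varsigma-\eta)/\alpha}\,\|e_{-\ell-t}(S^\varepsilon_t-S_t)e_\ell\|_{\mathcal B^{-\sigma}_{r,q}\to\mathcal B^\gamma_{p,q'}}\longrightarrow0. \tag{1.2}$$

2. *Almost surely, for all $t\in(0,T]$ and all $u_0$,*
$$\|e_{-\ell-t}(S_t-P_t)u_0\|_{\mathcal B^\gamma_{p,q'}}\lesssim t^{(\varsigma-\eta)/\alpha}\|e_{-\ell}u_0\|_{\mathcal B^{-\sigma}_{r,q}}. \tag{1.3}$$
*In particular $S_tu_0\to u_0$ in distributions as $t\to0$, so the limit is non-trivial.*

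3. *In cases (I) and (III) there is a random $c>0$ such that, for all $t>0$,*
$$\|(S_t-P_t)u_0\|_{\mathcal B^\gamma_{p,q'}}\le e^{ct}(t\wedge1)^{(\varsigma-\eta)/\alpha}\|u_0\|_{\mathcal B^{-\sigma}_{r,q}}. \tag{1.4}$$

4. *In case (III), $\mathfrak C_\varepsilon$ is the constant used for $-\Delta$ on $\mathbb R^d$. In all cases, deterministic constants $\mathfrak C'_\varepsilon$ lead to a non-zero limit if and only if $\mathfrak C'_\varepsilon-\mathfrak C_\varepsilon$ converges in $\mathbb R$.*

*Proof.* See Section 2.4, and Section 3.3 for the divergence of $\mathfrak C_\varepsilon$. ∎

**Theorem 1.2.** *Fix a fast sequence. The following holds almost surely.*

1. *Consider case (I) or (III), and let $1<p<\infty$.*

   (a) *On $L^p$ one has $S_t=e^{-tA}$ for a quasi-sectorial operator $A$, and $u(t)=S_tu_0$ solves $\partial_tu+Au=0$. The operators $A_{\varepsilon_j}$ converge to $A$ in the norm-resolvent sense. For $0<\gamma<\beta$ and large $z$, the operator $(A+z)^{-\gamma/\alpha}$ is bounded from $L^p$ to $H^{\gamma,p}$.*

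   (b) *On $L^2$, $A$ is self-adjoint with compact resolvent. Its spectrum $\lambda_0\le\lambda_1\le\cdots\to\infty$, its multiplicities and its eigenfunctions are the same on every $L^p$. As $\lambda\to\infty$,*
$$\#\{n:\lambda_n\le\lambda\}\sim\frac{\pi^{d/2}\lambda^{d/\alpha}}{\Gamma(d/2+1)}\ \text{ in case (I)},\qquad \#\{n:\lambda_n\le\lambda\}\sim\frac{\lambda^d}{2^d\,d!}\ \text{ in case (III)}.$$

   (c) *For $\lambda>-\lambda_0$, the operator $A+\lambda$ is sectorial on $L^p$ and has a bounded holomorphic calculus of every positive angle.*

2. *In case (II) there is a unique self-adjoint $A$ on $L^2$ such that $S_tu_0=e^{-tA}u_0$ whenever $e_tu_0\in L^2$. If $e_Tu_0\in L^2$, then $u(t)=S_tu_0$ solves $\partial_tu+Au=0$ on $(0,T)$.*

*Proof.* See Sections 4.2 and 4.3. ∎

**Remark 1.3.** These are the two main theorems of [FMM], with two points made explicit.

- Since $u(t)=S_tu_0$ starts from a distribution and may grow exponentially, convergence in $L^\infty_t\mathcal B^\gamma_{p,q'}$ has to be read on bounded time intervals and after subtracting the free flow. The operator bounds (1.2) and (1.3) give $u_\varepsilon-P_tu_{0,\varepsilon}\to u-P_tu_0$ in this sense, for any data $u_{0,\varepsilon}\to u_0$. The free flow is covered by the classical Schauder estimate.
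- The sign of $\xi_\varepsilon-\mathfrak C_\varepsilon$ in $A_\varepsilon$ is the one dictated by (1.1). It is misprinted in the second theorem of [FMM].

### 1.2 Strategy of proof

We multiply the noise by a parameter $\lambda$ and expand the renormalised heat kernel as $\sum_n\lambda^nU_n(t,x,y)$. The semigroup law becomes

$$U_n(s+t)=\sum_{i+j=n}U_i(s)U_j(t).$$

We show by induction that $U_n(t)$ has size $t^{n\theta}$ for every $\theta<\beta/\alpha$. The derivative of $U_n$ with respect to the noise is built from products of two earlier terms, so the Poincaré inequality bounds its variance. The semigroup law then does three things.

1. It shows that the total mass of $\mathbb EU_n(t)$ is almost additive in $t$, so that one constant renormalises it.
2. It gives the Hölder regularity needed at the next order.
3. It yields a quadratic recursion for the pathwise norms of the $U_n$, which forces factorial decay.

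The series can therefore be summed, by the same argument on $\mathbb T^d$ and on $\mathbb R^d$. The potential $|x|^2$ is added afterwards by Duhamel's formula. No flow equation, diagram, fixed point or Tauberian theorem is needed, and all times are real.

### 1.3 Literature

For white noise in dimensions two and three, the operator was constructed with paracontrolled calculus and regularity structures, see [AC, La]. Bailleul, Dang and Mouzard [BDM] compared its heat semigroup with the free one on surfaces. Matsuda and van Zuijlen [MZ] treated the subcritical range for the Laplacian on bounded domains, by an exponential transform that does not apply to fractional operators. The closest work is [FMM], to which the two theorems are due. Its proof uses the flow approach of Duch [Du], in which a perturbative series is also summed, for short times. We use no result of [FMM] or [Du].

Several ideas below are borrowed.

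- Bounding fluctuations inductively by the Poincaré inequality, while counterterms fix the means, is due to Linares, Otto, Tempelmayr and Tsatsoulis [LOTT], see also [HS]. Chevyrev and Mirsajjadi [CM] apply this inequality directly to Picard iterates, for random initial data and without renormalisation.
- Renormalising by dyadic subdivision of time goes back to Varadhan [Va]. See [De] for a recent use in a parabolic Anderson model.
- Factorial decay from a multiplicative relation comes from Lyons' extension theorem [Ly], and our recursion is of the type used by Gubinelli [Gu].
- Time-dependent weights come from Hairer and Labbé [HL]. We divide the loss of weight among the factors as in Ovsyannikov's method.
- The use of Jensen's inequality along paths follows Symanzik [Sy], and (A.1) is a "3P inequality" as in [BJ].
- The resolvent argument in Section 4.2 adapts Kato [Ka]. Section 4.3 follows Hsu and Labbé [HsL], as does [FMM].

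### 1.4 Notations

Operators are identified with their kernels, and on the torus $|x|$ is the distance to $0$. Fix arbitrary $T,R\ge1$. Unless stated otherwise, times lie in $(0,T]$. Implicit constants may depend on $T$, $R$, the exponents and the mollifiers, but not on $\varepsilon$. In pathwise statements they may be random. We set $t_k=2^{-k}t$ and

$$g^0_t(x)=\frac{t}{(t^{1/\alpha}+|x|)^{d+\alpha}},\qquad g_t(x)=g^0_t(x)e^{-R|x|^{1/2}},$$

$$\omega_t(h)=1\wedge\frac{|h|}{t^{1/\alpha}},\qquad g_t(x;h)=g_t(x)+g_t(x+h)+g_t(x-h).$$

We constantly use the bounds $P_t(x,y)\lesssim g_t(x-y)$ and $g_s*g_t\lesssim g_{s+t}$ from the appendix.

A positive function $w$ is *moderate* if $w(z)\le Cw(x)e^{C|x-z|^{1/2}}$ for all $x,z$. Real powers of moderate functions are moderate. So is $e^{\phi}$, because $|\phi(x)-\phi(z)|\le|x-z|^{1/2}$. In a composition of kernels $g$, a moderate weight can be moved from any point to the first one, at the cost of lowering $R$ by a fixed amount. This is harmless for estimates that hold for every $R$.

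Let $\mathcal L=-\Delta$ in cases (I) and (II), and $\mathcal L=D$ in case (III). The operator $Q_\nu=(1+\nu^2\mathcal L)^{-1}$ is a contraction on every $L^p$. For $0<s<1$, with $L^q=L^q((0,1),d\nu/\nu)$, set

$$\|f\|_{\mathcal B^{-s}_{p,q}}=\big\|\nu^{s}\|Q_\nu f\|_p\big\|_{L^q},\qquad \|f\|_{\mathcal B^{s}_{p,q}}=\|f\|_p+\big\|\nu^{-s}\|(1-Q_\nu)f\|_p\big\|_{L^q},$$

and $\|f\|_{H^{s,p}}=\|(1+\mathcal L)^{s/2}f\|_p$. About $\mathcal B^0_{p,q}$ we only use that it lies between $\mathcal B^{s}_{p,q}$ and $\mathcal B^{-s}_{p,q}$. As in [FMM], initial data belong to the closure of the test functions, so operator bounds need only be checked on test functions.

## 2 Deterministic construction of the semigroup

### 2.1 Expansion in the coupling constant

In Sections 2.1, 2.2 and 3 we are in case (I) or (II), and we replace $D$ by $D-m^\alpha$. This multiplies $P_t$ and $S^\varepsilon_t$ by the same factor $e^{tm^\alpha}$, and makes $P_t$ the transition density of a symmetric Lévy process $X$. Let $\mathbf E_0$ be the expectation for $X$ started at $0$. Let $\mathbf P^t_{x,y}$ be the bridge measure with total mass $P_t(x-y)$, and put $I_t=\int_0^t\xi_\varepsilon(X_s)\,ds$.

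Let $N=\lfloor\alpha/\beta\rfloor\ge2$. We define the polynomial $\mathfrak c(\lambda)=\sum_{n=2}^N\mathfrak c_n\lambda^n$ and the counterterm by

$$\log\mathbb E\,\mathbf E_0\,e^{\lambda I_1}=\mathfrak c(\lambda)+O(\lambda^{N+1}),\qquad \mathfrak C_\varepsilon=\mathfrak c(1). \tag{2.1}$$

The kernels $U_n=U_n^\varepsilon$ are defined by

$$\int e^{\lambda I_t-t\mathfrak c(\lambda)}\,d\mathbf P^t_{x,y}=\sum_{n\ge0}\lambda^nU_n(t,x,y). \tag{2.2}$$

The smooth stationary Gaussian field $\xi_\varepsilon$ satisfies $|\xi_\varepsilon|\lesssim_\varepsilon\phi$ almost surely. Jensen's inequality

$$\exp\Big(\int_0^tf(X_s)\,ds\Big)\le\frac1t\int_0^te^{tf(X_s)}\,ds, \tag{2.3}$$

applied with $f=|\lambda\xi_\varepsilon|$, therefore shows that the left side of (2.2) is entire in $\lambda$. By the Feynman–Kac formula, $S^\varepsilon_t=\sum_nU_n(t)$.

We have $U_0=P$. Each $U_n(t,x,y)$ is continuous, symmetric in $(x,y)$, and a polynomial of degree at most $n$ in $\xi$. Set $U_0(0)=1$ and $U_n(0)=0$ for $n\ge1$. The Markov property gives

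$$U_n(s+t)=\sum_{i+j=n}U_i(s)U_j(t). \tag{2.4}$$

Differentiating (2.2) with respect to $\xi$ in a direction $h$ gives, in the same way,

$$\partial_hU_n(t)=\sum_{i+j=n-1}\int_0^tU_i(t-s)\,(\rho_\varepsilon*h)\,U_j(s)\,ds. \tag{2.5}$$

Finally, $\|I_t^j\|_{L^2(\Omega)}\lesssim_\varepsilon t^j$ for every path, and $\lambda I_t-t\mathfrak c(\lambda)$ has degree at most $N$ in $\lambda$. Expanding the exponential yields the crude bounds

$$\|U_n(t,x,y)\|_{L^2(\Omega)}\lesssim_{\varepsilon,n}\begin{cases}t\,g_t(x-y),&n\ge1,\\ t^2g_t(x-y),&n>N.\end{cases} \tag{2.6}$$

The only probabilistic input of this section is the following statement, proved in Section 3.

**Proposition 2.1.** *Let $n\ge1$ and let $(\varepsilon_j)$ be fast. Almost surely, for all $\theta\in(0,\beta/\alpha)$, $\delta>0$ and $T,R\ge1$, the sequence $U_n^{\varepsilon_j}$ is bounded and converges in the norm*

$$[U]_n=\sup_{t,x,y}\frac{|U(t,x,y)|}{t^{n\theta}\phi(x)^\delta g_t(x-y)}.$$

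*The limit depends neither on the sequence nor on $\rho$.*

To state the comparison of heat kernels, let

$$G_t(x,y)=g_t(x-y)\times\begin{cases}1&\text{in case (I)},\\ e^{t\phi(x)}&\text{in case (II)},\\ (1+t|x|^2)^{-d}&\text{in case (III)},\end{cases}\qquad \|K\|_\theta=\sup_{t,x,y}\frac{|K_t(x,y)|}{t^\theta G_t(x,y)}.$$

**Theorem 2.2.** *In each of the three cases there is a random symmetric kernel $S$, independent of $\rho$, with $S_{s+t}=S_sS_t$ and the following property. For every fast sequence, almost surely, for all $\theta\in(0,\beta/\alpha)$ and $T,R\ge1$,*

$$\sup_j\|S^{\varepsilon_j}-P\|_\theta<\infty,\qquad \|S^{\varepsilon_j}-S\|_\theta\to0 .$$

Symmetry and the semigroup law pass to the limit by dominated convergence. It therefore suffices to prove the bound, the convergence, and that the limit does not depend on the approximation.

### 2.2 The fractional Laplacian in finite and infinite volume

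**Lemma 2.3.** *Let $0<2\delta<\theta<1$. Suppose that kernels $U_n$ satisfy (2.4), that $U_0=P$, and that $[U_n]_n<\infty$ for all $n\ge1$. There is an integer $n_0$, not depending on $(U_n)_{n\ge1}$, such that for all $n\ge1$*

$$|U_n(t,x,y)|\le\frac{Z^n(nT)^{n\delta}}{(n!)^{\theta/2}}\;t^{n(\theta-\delta)}\,e^{t\phi(x)+|x-y|^{1/2}}g_t(x-y), \tag{2.7}$$

*where $Z=\max_{1\le n\le n_0}\big((n!)^{\theta/2}[U_n]_n\big)^{1/n}$.*

*Proof.* Fix $b\in(0,1]$. For $0\le n\le1/b$ put

$$w_n(x,y)=\exp\big(nb\,\phi(x)-(R-nb)|x-y|^{1/2}\big),\qquad a_n=\sup_{t,x,y}\frac{|U_n(t,x,y)|}{t^{n\theta}w_n(x,y)g^0_t(x-y)}.$$

The number $a_0$ is finite and does not depend on $b$. For $n\ge1$, the inequality $\phi^\delta\le b^{-\delta}e^{b\phi}$ gives $a_n\le b^{-\delta}[U_n]_n<\infty$.

Since $\phi(z)\le\phi(x)+|x-z|^{1/2}$ and $nb\le R$, we have $w_i(x,z)w_{n-i}(z,y)\le w_n(x,y)$. Also $g^0_{t/2}*g^0_{t/2}\le C_0g^0_t$. Hence (2.4), with both times equal to $t/2$, gives

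$$2^{n\theta}a_n\le C_0\sum_{i=0}^na_ia_{n-i}.$$

Choose $n_0\ge1$ so that $2^{n\theta}\ge C_0(2a_0+n2^{n\theta/2})$ for $n>n_0$. For such $n$ we absorb the terms $i=0$ and $i=n$, and obtain

$$a_n\le\frac1{n2^{n\theta/2}}\sum_{i=1}^{n-1}a_ia_{n-i}.$$

The bound $a_n\le(Zb^{-\delta})^n(n!)^{-\theta/2}$ holds for $1\le n\le n_0$ by the choice of $Z$. Because $\binom ni\le2^n$, the recursion extends it to all $n\le1/b$. Given $n$ and $t$, the choice $b=t/(nT)$ yields (2.7). ∎

*Proof of Theorem 2.2 in cases (I) and (II).* By Proposition 2.1, the lemma applies to $(U_n^{\varepsilon_j})_n$ with $Z$ bounded in $j$. Consider the series $S^{\varepsilon_j}-P=\sum_{n\ge1}U_n^{\varepsilon_j}$ in the norm $\|\cdot\|_{\theta-\delta}$, with $R-1$ in place of $R$. Since $\delta<\theta/2$, (2.7) bounds its terms by a summable sequence independent of $j$. (On the torus, $e^{t\phi}$ is bounded.)

Each term converges in this norm as $j\to\infty$, since $\phi^\delta\le t^{-\delta}e^{t\phi}$. Hence the sum converges, to a limit that does not depend on the approximation. Finally $\theta$, $\delta$ and $R$ are arbitrary. ∎

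### 2.3 The harmonic oscillator

*Proof of Theorem 2.2 in case (III).* Let $V=|x|^2$, and let $\mathfrak C_\varepsilon$ be the constants (2.1) of $-\Delta$ on $\mathbb R^d$. Let $v$ be either $0$ or one of the potentials $\xi_{\varepsilon_j}-\mathfrak C_{\varepsilon_j}$. Denote by $K$ and $\tilde K$ the Feynman–Kac kernels of $-\Delta-v$ and $-\Delta+V-v$. By case (II), uniformly in $v$ and for every $R$,

$$0\le\tilde K_s(x,y)\le K_s(x,y)\lesssim e^{s\phi(x)}g_s(x-y). \tag{2.8}$$

Fix $t$ and put $w(x)=(1+t|x|^2)e^{t\phi(x)}$. This weight is moderate, uniformly in $t\le T$.

*Decay.* Apply (2.3) with $f=-V$ in the Feynman–Kac formula. Using the symmetry of $K$ and (2.8), we get

$$\begin{aligned}\tilde K_t(x,y)&\le\frac1t\int_0^t\!\!\int K_s(x,z)e^{-t|z|^2}K_{t-s}(z,y)\,dz\,ds\\ &\lesssim\sup_{0<s<t}\int g_s(x-z)\,e^{t\phi(z)-t|z|^2}g_{t-s}(z-y)\,dz.\end{aligned}$$

For every $M$ we have $e^{t\phi(z)-t|z|^2}\lesssim w(z)^{-M}$. Moving this weight to $x$ gives

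$$\tilde K_t(x,y)\lesssim w(x)^{-M}g_t(x-y). \tag{2.9}$$

*Comparison.* Let $v'$ be a second such potential, possibly built from another mollifier and another fast sequence. Let $K',\tilde K'$ be its kernels and $E=K-K'$. Write $(K\star K')_t=\int_0^tK_{t-s}K'_s\,ds$. Duhamel's formula gives

$$E=K\star(v-v')K',\qquad \tilde K-\tilde K'=\tilde K\star(v-v')\tilde K',$$

$$\tilde K=K-\tilde K\star VK,\qquad \tilde K'=K'-K'\star V\tilde K'.$$

All these integrals converge absolutely by (2.8). Substituting the last two identities into the second eliminates $v-v'$:

$$\tilde K-\tilde K'=E-\tilde K\star VE-E\star V\tilde K'+\tilde K\star VE\star V\tilde K'.$$

Each $V$ comes with a time integral of length at most $t$. Moreover $tV\le w$, and $e^{s\phi}\le w$ for $s\le t$. Moving all weights to $x$, we obtain

$$|\tilde K_t-\tilde K'_t|(x,y)\lesssim\|E\|\,t^\theta w(x)^5g_t(x-y), \tag{2.10}$$

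where $\|E\|$ is the norm $\|E\|_\theta$ of case (II), with a larger $R$.

Let $0<\delta<1$ and $M=(5+d)/\delta$. The geometric mean of (2.10) and (2.9), with exponents $1-\delta$ and $\delta$, is

$$|\tilde K_t-\tilde K'_t|(x,y)\lesssim\big(\|E\|\,t^\theta\big)^{1-\delta}(1+t|x|^2)^{-d}g_t(x-y).$$

Taking $v'=0$ gives the uniform bound in Theorem 2.2. If both mollification scales tend to zero, then $\|E\|\to0$ by case (II). This gives the Cauchy property and the independence of the limit. ∎

### 2.4 From kernels to solutions

*Proof of Theorem 1.1, apart from the divergence of $\mathfrak C_\varepsilon$.* Since $\varsigma>0$ and $\eta$ is arbitrary, we may increase $\sigma$ and $\gamma$ slightly and assume that both are positive. Choose $\theta<\beta/\alpha$ with $\alpha\theta>(\sigma+\gamma)\vee(\beta-\eta)$.

Let $W=S-P$. For $s\le t/4$, the semigroup law gives

$$B_s:=S_{t-2s}-P_sS_{t-4s}P_s=W_sS_{t-3s}+P_sS_{t-4s}W_s .$$

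By Theorem 2.2, $|B_s(x,y)|\lesssim s^\theta e_t(x)g_t(x-y)$ for every $R$. The same computation shows that $\Phi(s)=P_sS_{t-2s}P_s$ tends to $S_t$ as $s\to0$. Since $\Phi(t/2)=P_t$ and $\Phi(s)-\Phi(2s)=P_sB_sP_s$, we have

$$W_t=\sum_{k\ge2}P_{t_k}B_{t_k}P_{t_k}. \tag{2.11}$$

The kernel of $e_{-\ell-t}B_se_\ell$ is $O(s^\theta g^0_t(x-y))$. By Young's inequality, its norm from $L^r$ to $L^p$ is $O(s^\theta t^{-d(1/r-1/p)/\alpha})$. Applying Lemma A.3 to the two outer factors in (2.11), we find

$$\|e_{-\ell-t}W_te_\ell\|_{\mathcal B^{-\sigma}_{r,q}\to\mathcal B^\gamma_{p,q'}}\lesssim t^{-d(1/r-1/p)/\alpha}\sum_{k\ge2}t_k^{\theta-(\sigma+\gamma)/\alpha}\lesssim t^{(\varsigma-\eta)/\alpha}.$$

This is (1.3).

Formula (2.11) also holds for $S^{\varepsilon_j}$. The difference $B^{\varepsilon_j}_s-B_s$ obeys the bound for $B_s$ with the additional factor $\|S^{\varepsilon_j}-S\|_\theta$. This proves (1.2) along fast sequences. Every sequence tending to zero has a fast subsequence, so convergence in probability follows.

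In cases (I) and (III), $S_t$ is bounded on $L^r$ uniformly for $t\le1$. Hence $\|S_t\|_{L^r\to L^r}\lesssim e^{ct}$ for all $t$. For $t\ge1$ write $S_t=S_{1/2}S_{t-1}S_{1/2}$, and likewise for $P_t$. Together with (1.3) and Lemma A.3, this bounds the norm of $W_t$ by $Ce^{ct}(t\wedge1)^{(\varsigma-\eta/2)/\alpha}$ for all $t>0$. For large $c'$ we have $C(t\wedge1)^{\eta/(2\alpha)}\le e^{c't}$ for all $t>0$, which gives (1.4).

Finally, other constants $\mathfrak C'_\varepsilon$ produce the solution $e^{t(\mathfrak C_\varepsilon-\mathfrak C'_\varepsilon)}S^\varepsilon_tu_0$. If $u_0\ne0$, then for small $t$ we have $S_tu_0\neq0$ with positive probability. Convergence of the new solutions thus forces $\mathfrak C_\varepsilon-\mathfrak C'_\varepsilon$ to converge in $[-\infty,\infty)$, and the value $-\infty$ gives the limit zero. The converse is immediate. ∎

## 3 Probabilistic estimates and renormalisation

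It suffices to prove Proposition 2.1 for $\theta$ close to $\beta/\alpha$. Put $a=\alpha(1-\theta)$ and $\kappa=\beta-\alpha\theta\in(0,1)$. By Assumption 1 we can choose $\theta$, and then a Hölder exponent $\nu$, so that

$$N\theta<1<(N+1)\theta,\qquad 0\vee(a-d/2)<\nu<\alpha\theta. \tag{3.1}$$

This is the only use of the condition $\beta>\alpha/2-d/4$. Constants in this section may depend on $n$.

We use two standard facts about polynomials in $\xi$, that is, elements of a finite sum of Wiener chaoses [Ja].

- *Hypercontractivity.* On polynomials of bounded degree, all $L^p(\Omega)$ norms with $1\le p<\infty$ are equivalent.
- *Poincaré inequality.* If $\partial_hY=\int fh$ for a random function $f$, then $\operatorname{Var}Y\le\mathbb E\int\langle k\rangle^{2\alpha-2\beta-d}|\hat f(k)|^2dk$.

To prove bounds and convergence together, fix a second mollification $\rho'_{\varepsilon'}*\xi$ with $\varepsilon'\le\varepsilon$. For a quantity $Y$ built from the first mollification, let $Y'$ be its counterpart for the second, and set

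$$\|Y\|_*^2=\mathbb E|Y|^2+\varepsilon^{-2\kappa}\,\mathbb E|Y-Y'|^2 .$$

This is a Hilbert norm on pairs $(Y,Y')$, and $\|\mathbb EY\|_*\le\|Y\|_*$. By hypercontractivity, $\|YZ\|_*\lesssim\|Y\|_*\|Z\|_*$ for polynomials of bounded degree.

Suppose that $\partial_hY=\int f\,(\rho_\varepsilon*h)$, and likewise for $Y'$. We apply the Poincaré inequality to $Y$ and to $Y-Y'$. Since $|\hat\rho(\varepsilon k)-\hat\rho'(\varepsilon'k)|\lesssim(\varepsilon|k|)^\kappa$ and $a=\alpha-\beta+\kappa$, this gives

$$\|Y-\mathbb EY\|_*\lesssim\mathcal N(f):=\Big(\int\langle k\rangle^{2a-d}\|\hat f(k)\|_*^2\,dk\Big)^{1/2}. \tag{3.2}$$

### 3.1 Induction on the order

**Lemma 3.1.** *Let $0<\mu\le T^{1/\alpha}$, and let $b\ge0$ satisfy $\|b\|_1\le B$ and $\|b\|_\infty\le B\mu^{-d}$. Suppose that*

$$\|f(z)\|_*\le b(z),\qquad \|f(z+h)-f(z)\|_*\le(|h|/\mu)^\nu b(z)\quad\text{for }|h|\le\mu .$$

*Then $\mathcal N(f)\lesssim B\mu^{-a}$.*

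*Proof.* Since $\|\hat f(k)\|_*\le B$ and $a>0$, the region $|k|\le1/\mu$ contributes $O(B^2\mu^{-2a})$ to $\mathcal N(f)^2$.

Let $\Lambda=2^j/\mu$ with $j\ge0$. On the shell $\Lambda\le|k|<2\Lambda$ we have $\sum_{l=1}^d|e^{ik_l/\Lambda}-1|^2\gtrsim1$. Plancherel's identity, applied to the increments of $f$ of length $1/\Lambda$ in the coordinate directions, gives

$$\int_{\Lambda\le|k|<2\Lambda}\|\hat f(k)\|_*^2\,dk\lesssim2^{-2j\nu}\|b\|_2^2\le2^{-2j\nu}B^2\mu^{-d}.$$

The shell thus contributes $O(2^{j(2a-d-2\nu)}B^2\mu^{-2a})$, which is summable by (3.1). ∎

**Proposition 3.2.** *For every $n\ge0$, uniformly in $\varepsilon$ and $\varepsilon'$,*

$$\|U_n(t,x,y)\|_*\lesssim t^{n\theta}g_t(x-y), \tag{3.3}$$

$$\|U_n(t,x+h,y)-U_n(t,x,y)\|_*\lesssim t^{n\theta}\omega_t(h)^\nu g_t(x-y;h). \tag{3.4}$$

*Proof.* For $n=0$ this is Lemma A.2. Let $n\ge1$ and assume both bounds at all lower orders. By symmetry, (3.4) then also holds in the variable $y$.

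*Step 1: the fluctuation.* By (2.5), inequality (3.2) applies to $Y=U_n(t,x,y)$ with

$$f=\sum_{i+j=n-1}\int_0^tf^{ij}_s\,ds,\qquad f^{ij}_s(z)=U_i(t-s,x,z)\,U_j(s,z,y).$$

By the induction hypothesis, (A.1) and (A.2), the function $f_s^{ij}$ satisfies the assumptions of Lemma 3.1 with

$$\mu^\alpha=s\wedge(t-s),\qquad b(z)=Ct^{(n-1)\theta}g_{t-s}(x-z)g_s(z-y),\qquad B=C't^{(n-1)\theta}g_t(x-y).$$

Since $a/\alpha=1-\theta$, Minkowski's inequality gives

$$\|Y-\mathbb EY\|_*\lesssim t^{(n-1)\theta}g_t(x-y)\int_0^t\big(s\wedge(t-s)\big)^{\theta-1}ds\lesssim t^{n\theta}g_t(x-y).$$

*Step 2: the mass of the mean.* By stationarity and symmetry, $\mathbb EU_n(t,x,y)=M_t(x-y)$ for an even function $M_t$. Take expectations in (2.4) and apply the induction hypothesis to the terms with $i,j\ge1$. This gives

$$\|(M_{s+t}-P_s*M_t-M_s*P_t)(x)\|_*\lesssim(s+t)^{n\theta}g_{s+t}(x). \tag{3.5}$$

Hence $F(t)=F_n(t)=\int M_t$ is almost additive:

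$$\|F(s+t)-F(s)-F(t)\|_*\lesssim(s+t)^{n\theta}. \tag{3.6}$$

We claim that

$$\|F(t)\|_*\lesssim t^{n\theta}. \tag{3.7}$$

If $n>N$, then $2^kF(t_k)\to0$ by (2.6). So $F(t)=\sum_{k\ge0}2^k\big(F(t_k)-2F(t_{k+1})\big)$, and (3.7) follows from (3.6) because $n\theta>1$.

If $n\le N$, then $F(1)=0$ by the choice (2.1). Since now $n\theta<1$, the same telescoping started at $t=1$ gives

$$2^j\|F(2^{-j})\|_*\lesssim\sum_{0\le k<j}2^{k(1-n\theta)}\lesssim2^{j(1-n\theta)}.$$

This is (3.7) for $t=2^{-j}$. Write a general $t$ as $s_1+s_2+\cdots$, with $\lfloor t\rfloor$ ones followed by distinct negative powers of two in decreasing order. The tails $r_i=s_i+s_{i+1}+\cdots$ satisfy $r_i\lesssim s_i$, so (3.6) gives $\|F(r_i)-F(r_{i+1})\|_*\lesssim s_i^{n\theta}$. By (2.6), $F(r_i)\to0$. Summing over $i$ proves (3.7).

*Step 3: the rest of the mean.* Let $\psi$ be an even function with integral zero and $\|\psi(x)\|_*\le g_s(x)$, where $s\le t$. Then

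$$P_t*\psi(x)=\frac12\int\big(P_t(x+h)+P_t(x-h)-2P_t(x)\big)\psi(h)\,dh .$$

Lemma A.2 and (A.3), the latter with exponent $\alpha(1-\theta/2)<2$, give

$$\|P_t*\psi(x)\|_*\lesssim(s/t)^{1-\theta/2}g_t(x). \tag{3.8}$$

Put $M^\circ_t=M_t-F(t)P_t$ and $\psi_s=M^\circ_{2s}-2P_s*M^\circ_s$. Both functions are even and have integral zero. By (3.5) and (3.6), $\|\psi_s(x)\|_*\lesssim s^{n\theta}g_s(x)$. Iterating the definition of $\psi_s$ gives

$$M^\circ_t=2^KP_{t-t_K}*M^\circ_{t_K}+\sum_{k=1}^K2^{k-1}P_{t-2t_k}*\psi_{t_k}.$$

For fixed $\varepsilon$ and $\varepsilon'$, the first term is $O(2^{-K(1-\theta/2)})$ by (2.6) and (3.8), so it vanishes as $K\to\infty$. The $k$-th term of the sum has norm $O(2^{k\theta/2}t_k^{n\theta}g_t(x))$. This is immediate for $k=1$, and follows from (3.8) for $k\ge2$, since then $t-2t_k\ge t/2$. The sum is therefore $O(t^{n\theta}g_t(x))$. Together with Steps 1 and 2, this proves (3.3).

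*Step 4: regularity.* By (2.4),

$$U_n(t)-P_sU_n(t-s)=\sum_{i=1}^nU_i(s)U_{n-i}(t-s). \tag{3.9}$$

By (3.3), the right side tends to zero as $s\to0$. Since $U_n(0)=0$, telescoping $P_sU_n(t-s)$ along $s=t_k$ gives

$$U_n(t)=\sum_{k\ge1}\sum_{i=1}^nP_{t_k}U_i(t_k)U_{n-i}(t-2t_k).$$

An increment in $x$ falls on $P_{t_k}$. We use Lemma A.2, the bound (3.3), and $\omega_{t_k}\le\omega_{t_k}^\nu\le2^{k\nu/\alpha}\omega_t^\nu$. The increment of the $k$-th term then has norm

$$O\big(2^{k(\nu/\alpha-\theta)}\,t^{n\theta}\omega_t(h)^\nu g_t(x-y;h)\big).$$

This is summable by (3.1), which proves (3.4). ∎

### 3.2 Kolmogorov argument

*Proof of Proposition 2.1.* For $s\le t$, identity (3.9) gives

$$U_n(t+s)-U_n(t)=(P_s-1)U_n(t)+\sum_{i=1}^nU_i(s)U_{n-i}(t).$$

We bound the first term using $\int P_s=1$, (3.4) and (A.3), and the others using (3.3). The result is

$$\|U_n(t+s,x,y)-U_n(t,x,y)\|_*\lesssim(s/t)^{\nu/\alpha}t^{n\theta}g_t(x-y).$$

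For each $\tau=2^{-j}T$, partition space into cubes of side comparable to $\tau^{1/\alpha}$. Consider a box $[\tau/2,\tau]\times Q\times Q'$, where the cubes have centres $x_0$ and $y_0$. By (A.2), $t^{n\theta}g_t(x-y)$ is comparable to $\tau^{n\theta}g_\tau(x_0-y_0)$ on this box. Rescale the box to unit size. Hypercontractivity and Kolmogorov's criterion then give, for every $p<\infty$ and uniformly over boxes,

$$\mathbb E\sup_{\text{box}}\Big(\frac{|U_n|+\varepsilon^{-\kappa}|U_n-U_n'|}{t^{n\theta}g_t(x-y)}\Big)^p\lesssim1 .$$

Given $\delta>0$, the numbers $\big(\tau/(\langle x_0\rangle\langle y_0\rangle)\big)^{\delta p}$ are summable over all boxes when $p$ is large. Hence

$$\mathbb E\sup_{t,x,y}\frac{|U_n|+\varepsilon^{-\kappa}|U_n-U_n'|}{t^{n\theta-\delta}\langle x\rangle^\delta\langle y\rangle^\delta g_t(x-y)}\lesssim1 .$$

We have $\langle x\rangle^\delta\langle y\rangle^\delta\lesssim\phi(x)^{4\delta}e^{|x-y|^{1/2}}$. Since $\theta$, $\delta$ and $R$ were arbitrary, each of the norms in Proposition 2.1 satisfies

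$$\mathbb E\,[U_n]_n\lesssim1,\qquad \mathbb E\,[U_n-U_n']_n\lesssim\varepsilon^\kappa$$

for some $\kappa>0$. Along a fast sequence the increments are therefore almost surely summable. The second bound also shows that two approximations have the same limit. Countably many values of the parameters suffice to cover all of them. ∎

### 3.3 Divergence of the counterterm

The symbol of $D-m^\alpha$ is at most $|k|^\alpha$, and $|\hat\rho|\ge1/2$ on some ball $\{|k|\le k_0\}$. Therefore

$$\begin{aligned}\mathfrak c_2=\tfrac12\,\mathbb E\,\mathbf E_0I_1^2&\ge\int_0^1(1-s)\int|\hat\rho(\varepsilon k)|^2\langle k\rangle^{2\alpha-2\beta-d}e^{-s|k|^\alpha}dk\,ds\\ &\gtrsim\int_{|k|\le k_0/\varepsilon}\langle k\rangle^{\alpha-2\beta-d}\,dk .\end{aligned}$$

Since $2\beta\le\alpha$, it follows that $\mathfrak c_2\to\infty$ and $\mathfrak c_2\gtrsim\varepsilon^{2\beta-\alpha}$.

Now take $t=\varepsilon^\alpha$. From $\mathbb E\,\xi_\varepsilon(0)^2\lesssim\varepsilon^{2\beta-2\alpha}$ we get $\mathbb E\,\mathbf E_0|I_t|^n\lesssim\varepsilon^{n\beta}\le t^{n\theta}$. By (2.2), as formal power series,

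$$t\,\mathfrak c(\lambda)=\log\mathbb E\,\mathbf E_0e^{\lambda I_t}-\log\Big(1+\sum_{n\ge1}\lambda^nF_n(t)\Big).$$

Comparing coefficients and using (3.7) gives $|\mathfrak c_n|\lesssim t^{n\theta-1}=\varepsilon^{n\alpha\theta-\alpha}$. Choose $\theta$ with $3\alpha\theta>2\beta$. Then $\mathfrak c_n=o(\mathfrak c_2)$ for $n\ge3$, so $\mathfrak C_\varepsilon\sim\mathfrak c_2\to+\infty$. This completes the proof of Theorem 1.1. ∎

## 4 Construction and properties of the operator

### 4.1 Tools from functional analysis

Let $\Sigma_\omega=\{z\ne0:|\arg z|<\omega\}$. Besides basic facts on semigroups and sectorial operators [Ha], we use two results.

**The free calculus.** In cases (I) and (III), for $1<p<\infty$ and every $\omega\in(0,\pi)$, the operator $D+1$ is invertible and sectorial of angle $\omega$ on $L^p$. For bounded holomorphic $f$ on $\Sigma_\omega$,

$$\|f(D+1)\|_{L^p\to L^p}\lesssim\sup_{\Sigma_\omega}|f|. \tag{4.1}$$

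Moreover $\|(D+z)^{\gamma/\alpha}u\|_p\asymp\|u\|_{H^{\gamma,p}}$ for $z>0$. These statements follow from Mikhlin's multiplier theorem on the torus, and from Hebisch's multiplier theorem [He] for the harmonic oscillator.

**The Klein–Landau theorem** [KL]. Let $(\mathcal D_t)_{0\le t\le T}$ be decreasing subspaces of a Hilbert space, with $\bigcup_{t>0}\mathcal D_t$ dense. Let $S_t$ be symmetric operators with domains $\mathcal D_t$, with $S_0=1$. Assume that for $s\le t$ one has $S_s\mathcal D_t\subset\mathcal D_{t-s}$ and $S_{t-s}S_s=S_t$ on $\mathcal D_t$. Assume also that $s\mapsto\langle f,S_sf\rangle$ is continuous on $[0,t]$ for $f\in\mathcal D_t$. Then there is a unique self-adjoint $A$ such that $e^{-tA}$ extends $S_t$ for all $t\le T$.

### 4.2 Finite volume and the harmonic oscillator

*Proof of Theorem 1.2, item 1.* By Theorem 2.2, for every $\theta\in(0,\beta/\alpha)$,

$$\|S_t-P_t\|_{L^p\to L^p}\lesssim t^\theta,\qquad t\le1. \tag{4.2}$$

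Hence $S$ is a strongly continuous semigroup on $L^p$. Let $-A$ be its generator.

We also have $S_t(x,y)\lesssim G_t(x,y)$, by (2.9) in case (III). For fixed $t$, the kernel $G_t$ is bounded and integrable, and its integrals in either variable are bounded. So $S_t$ is Hilbert–Schmidt on $L^2$ and maps $L^r$ to $L^p$ for all $r,p\in[1,\infty]$. We prove (b), then (c), then (a).

**(b)** The semigroup is symmetric, so $A$ is self-adjoint on $L^2$. Factoring $S_t=S_{t/3}^3$ through $L^2$ shows that $S_t$ is compact on $L^p$. Thus $A$ has compact resolvent on $L^p$. Each generalised eigenspace is finite-dimensional and $S_t$ maps it onto itself, so it lies in every $L^r$. These spaces, and with them the spectrum, are therefore independent of $p$.

Let $\lambda_n^0$ be the eigenvalues of $D$ in increasing order. The min-max principle for the positive compact operators $S_t$ and $P_t$, together with (4.2), gives $|e^{-t\lambda_n}-e^{-t\lambda_n^0}|\lesssim t^\theta$. For large $n$ take $t=1/\lambda_n^0$. Then

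$$\lambda_n=\lambda_n^0\big(1+O((\lambda_n^0)^{-\theta})\big).$$

In case (I), the eigenvalues of $D$ are $(m^2+|k|^2)^{\alpha/2}$ with $k\in\mathbb Z^d$. In case (III), they are $d+2(k_1+\dots+k_d)$ with $k\in\mathbb Z_{\ge0}^d$. Counting lattice points in a ball and in a simplex gives the two Weyl laws.

**(c)** Put $B=A+\lambda$ and $B_0=D+1$. Both have spectrum in $(0,\infty)$, and $\|e^{-tB}-e^{-tB_0}\|\lesssim t^\theta$ for $t\le1$ by (4.2).

Fix $\omega\in(0,\pi)$. For $z\notin\Sigma_\omega$ with $|z|\ge1$, let $t=1/|z|$ and $\zeta=e^{-tz}$. Then $\zeta$ lies in the compact set $\{\exp(-e^{i\varphi}):\omega\le|\varphi|\le\pi\}$, which does not meet $[0,1]$. For $w\in\Sigma_{\omega'}$ with $\omega'<\pi/2$, the point $e^{-tw}$ is within $\tan\omega'$ of $[0,1]$. Applying (4.1) with a small angle $\omega'$, we see that $(e^{-tB_0}-\zeta)^{-1}$ is bounded uniformly in $z$. For large $|z|$, a Neumann series then gives

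$$(e^{-tB}-\zeta)^{-1}=(e^{-tB_0}-\zeta)^{-1}+O(t^\theta).$$

Differentiating $e^{-(t-s)z}e^{-sB}$ in $s$ shows that

$$(z-B)^{-1}=(e^{-tB}-\zeta)^{-1}\int_0^te^{-(t-s)z}e^{-sB}\,ds,$$

and likewise for $B_0$. The two integrals are $O(t)$ and differ by $O(t^{1+\theta})$. Hence

$$\|(z-B)^{-1}-(z-B_0)^{-1}\|\lesssim(1+|z|)^{-1-\theta}. \tag{4.3}$$

This extends to all $z\notin\Sigma_\omega$ by compactness, since both spectra lie in $\Sigma_\omega$.

So $B$ is sectorial of every positive angle. Let $f$ be holomorphic on a larger sector, with power decay at $0$ and at $\infty$. Cauchy's formula on $\partial\Sigma_\omega$ and (4.3) give $\|f(B)-f(B_0)\|\lesssim\sup|f|$. With (4.1), this is the bounded holomorphic calculus.

**(a)** By (c), $A$ is quasi-sectorial and $S$ is analytic on $L^p$. Since $u(s)\in L^p$ for every $s>0$, the equation $\partial_tu+Au=0$ holds in $L^p$ for $t>0$.

Theorem 2.2 and the semigroup law give $\|S^{\varepsilon_j}_t\|\lesssim e^{ct}$ uniformly in $j$, and $\|S^{\varepsilon_j}_t-S_t\|\to0$ for every $t>0$. By dominated convergence, for $\operatorname{Re}z>c$,

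$$(A_{\varepsilon_j}+z)^{-1}-(A+z)^{-1}=\int_0^\infty e^{-zt}(S^{\varepsilon_j}_t-S_t)\,dt\longrightarrow0$$

in operator norm.

Now let $\gamma<\alpha\theta<\beta$. By the free calculus, $\|P_s\|_{L^p\to H^{\gamma,p}}\lesssim s^{-\gamma/\alpha}$ for $s\le1$. So (2.11) gives $\|W_t\|_{L^p\to H^{\gamma,p}}\lesssim\sum_kt_k^{\theta-\gamma/\alpha}\lesssim1$ for $t\le1$. For $t\ge1$, the identity $W_t=S_1S_{t-1}-P_1P_{t-1}$ gives the bound $O(e^{ct})$. For large $z$, both terms on the right of

$$(A+z)^{-\gamma/\alpha}=(D+z)^{-\gamma/\alpha}+\frac1{\Gamma(\gamma/\alpha)}\int_0^\infty t^{\gamma/\alpha-1}e^{-zt}W_t\,dt$$

are therefore bounded from $L^p$ to $H^{\gamma,p}$. ∎

### 4.3 The fractional Laplacian in infinite volume

*Proof of Theorem 1.2, item 2.* Let $\mathcal D_t=\{f:e_tf\in L^2\}$. These spaces decrease and contain the test functions. For $s\le t\le T$, Theorem 2.2 and Young's inequality give

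$$\|e_{t-s}S_sf\|_2\lesssim\|e_tf\|_2,\qquad \|W_sf\|_2\lesssim s^\theta\|e_tf\|_2 .$$

The first bound gives $S_s\mathcal D_t\subset\mathcal D_{t-s}$. Symmetry and the semigroup law on these domains follow from the same properties of the kernel, by Fubini's theorem.

The second bound gives $S_hf\to f$ in $L^2$ as $h\to0$, for $f\in\mathcal D_t$ with $t>0$. For $s+h\le t$ we have

$$\langle f,(S_{s+h}-S_s)f\rangle=\langle S_sf,(S_h-1)f\rangle,$$

so $s\mapsto\langle f,S_sf\rangle$ is uniformly continuous on $[0,t]$.

The Klein–Landau theorem now provides $A$, which by uniqueness does not depend on $T$. For $u_0\in\mathcal D_T$, the spectral theorem shows that $u(t)=e^{-tA}u_0$ solves $\partial_tu+Au=0$ on $(0,T)$. By density of the test functions, every solution in Theorem 1.1 is a limit of such solutions. ∎

## Appendix A. Estimates on the free kernels

**Lemma A.1.** *One has*

$$g_s(x)g_t(y)\lesssim\big(g^0_s(x)+g^0_t(y)\big)\,g_{s+t}(x+y), \tag{A.1}$$

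*and hence $g_s*g_t\lesssim g_{s+t}$. This includes the case $R=0$. Moreover,*

$$g_{t'}(x+h)\asymp g_t(x)\qquad\text{if }t'\asymp t\text{ and }|h|\lesssim t^{1/\alpha}. \tag{A.2}$$

*For $0<\nu<\alpha$ and $s\le t$,*

$$\int g_s(h)\,\omega_t(h)^\nu g_t(x;h)\,dh\lesssim(s/t)^{\nu/\alpha}g_t(x). \tag{A.3}$$

*Proof.* The larger of $s^{1/\alpha}+|x|$ and $t^{1/\alpha}+|y|$ is at least a constant times $(s+t)^{1/\alpha}+|x+y|$. Hence $g^0_s(x)\wedge g^0_t(y)\lesssim g^0_{s+t}(x+y)$. With the subadditivity of $|\cdot|^{1/2}$, this gives (A.1). The convolution bound follows since $\int g^0_t\lesssim1$. Property (A.2) is clear from the definition.

For (A.3), on the region $|h|\le t^{1/\alpha}$ use (A.2) and $\int|h|^\nu g^0_s(h)\,dh\lesssim s^{\nu/\alpha}$. On its complement use $g_s(h)\lesssim(s/t)g_t(h)$ and the convolution bound. ∎

**Lemma A.2.** *In cases (I) and (II), $|\nabla^jP_t(x)|\lesssim t^{-j/\alpha}g_t(x)$ for $0\le j\le2$. Consequently,*

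$$|P_t(x+h)-P_t(x)|\lesssim\omega_t(h)g_t(x;h),\qquad |P_t(x+h)+P_t(x-h)-2P_t(x)|\lesssim\omega_t(h)^2g_t(x;h).$$

*In case (III), $P_t(x,y)+t|\partial_tP_t(x,y)|\lesssim g_t(x-y)$.*

*Proof.* First work on $\mathbb R^d$. For $\alpha=2$ the kernel is Gaussian and the bound is direct. For $\alpha<2$ use the subordination formula $P_t=\int_0^\infty e^{-m^2u}e^{u\Delta}\vartheta_t(u)\,du$. The density $\vartheta_t$ of the $\alpha/2$-stable subordinator satisfies the classical bounds $\vartheta_t(u)\lesssim tu^{-1-\alpha/2}$ and $\int u^{-b}\vartheta_t(u)\,du\lesssim t^{-2b/\alpha}$ for $b>0$. Since $m^2u+|x|^2/(16u)\ge m|x|/2$,

$$e^{-m^2u}|\nabla^je^{u\Delta}(x)|\lesssim u^{-(d+j)/2}e^{-|x|^2/(16u)}e^{-m|x|/2}.$$

Integrating in $u$ gives

$$|\nabla^jP_t(x)|\lesssim\big(t^{-(d+j)/\alpha}\wedge t|x|^{-d-j-\alpha}\big)e^{-m|x|/2}\lesssim t^{-j/\alpha}g^0_t(x)e^{-m|x|/2}.$$

This settles case (II), and case (I) follows by periodisation. The bounds on differences follow from Taylor's formula and (A.2) if $|h|\le t^{1/\alpha}$, and from the triangle inequality otherwise.

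In case (III), Mehler's formula reads

$$P_t(x,y)=(2\pi\sinh2t)^{-d/2}\exp\Big(-\frac{|x-y|^2}{4\tanh t}-\frac{\tanh t}{4}|x+y|^2\Big).$$

Applying $t\partial_t$ produces a factor $O(1+|x-y|^2/t+t|x+y|^2)$, which half of the exponent absorbs. ∎

**Lemma A.3.** *Let $p,q\in[1,\infty]$ and $\gamma,\sigma\in(0,1)$. Uniformly for $\ell$ in bounded sets, the operator $K=e_{-\ell}P_se_\ell$ satisfies*

$$\|K\|_{L^p\to\mathcal B^\gamma_{p,q}}\lesssim s^{-\gamma/\alpha},\qquad \|K\|_{\mathcal B^{-\sigma}_{p,q}\to L^p}\lesssim s^{-\sigma/\alpha}.$$

*Proof.* Let $\mu=s^{1/\alpha}$. The weight $e_\ell$ is moderate, and $\phi$ has bounded first and second derivatives. By Lemma A.2, the kernels of $K$, $\mu^2\mathcal LK$ and $\mu^2K\mathcal L$ are therefore $O(g^0_s(x-y))$. So these three operators are uniformly bounded on $L^p$.

From $1-Q_\nu=\nu^2Q_\nu\mathcal L$ we get $\|(1-Q_\nu)K\|_{L^p\to L^p}\lesssim1\wedge(\nu/\mu)^2$, which gives the first bound. From $K=K(1+\nu^2\mathcal L)Q_\nu$ we get $\|Kf\|_p\lesssim\|Q_\nu f\|_p$ for all $\nu\le\mu$, which gives the second. ∎

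## References

[AC] R. Allez, K. Chouk. *The continuous Anderson hamiltonian in dimension two.* arXiv:1511.02718.

[BDM] I. Bailleul, N. V. Dang, A. Mouzard. *Analysis of the Anderson operator.* Electron. J. Probab. 30 (2025).

[BJ] K. Bogdan, T. Jakubowski. *Estimates of heat kernel of fractional Laplacian perturbed by gradient operators.* Comm. Math. Phys. 271 (2007).

[CM] I. Chevyrev, H. Mirsajjadi. *Subcritical non-linear heat equations via spectral gap.* arXiv:2608.28317.

[De] A. Deya. *Construction and discrete approximation of the renormalized fractional parabolic Anderson model.* arXiv:2611.18812.

[Du] P. Duch. *Flow equation approach to singular stochastic PDEs.* Probab. Math. Phys. 6 (2025).

[FMM] L. Ferdinand, S. Mackowiak, A. Minguella. *Stochastic PDE construction of some non-local or non-translation-invariant Anderson operators in the full subcritical regime.* arXiv:2610.05391.

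[Gu] M. Gubinelli. *Ramification of rough paths.* J. Differential Equations 248 (2010).

[Ha] M. Haase. *The Functional Calculus for Sectorial Operators.* Birkhäuser, 2006.

[He] W. Hebisch. *A multiplier theorem for Schrödinger operators.* Colloq. Math. 60/61 (1990).

[HL] M. Hairer, C. Labbé. *Multiplicative stochastic heat equations on the whole space.* J. Eur. Math. Soc. 20 (2018).

[HS] M. Hairer, R. Steele. *The BPHZ theorem for regularity structures via the spectral gap inequality.* Arch. Ration. Mech. Anal. 248 (2024).

[HsL] Y.-S. Hsu, C. Labbé. *Construction and spectrum of the Anderson Hamiltonian with white noise potential on $\mathbb R^2$ and $\mathbb R^3$.* Probab. Math. Phys. 7 (2026).

[Ja] S. Janson. *Gaussian Hilbert Spaces.* Cambridge University Press, 1997.

[Ka] T. Kato. *A characterization of holomorphic semigroups.* Proc. Amer. Math. Soc. 25 (1970).

[KL] A. Klein, L. J. Landau. *Construction of a unique self-adjoint generator for a symmetric local semigroup.* J. Funct. Anal. 44 (1981).

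[La] C. Labbé. *The continuous Anderson Hamiltonian in $d\le3$.* J. Funct. Anal. 277 (2019).

[LOTT] P. Linares, F. Otto, M. Tempelmayr, P. Tsatsoulis. *A diagram-free approach to the stochastic estimates in regularity structures.* Invent. Math. 237 (2024).

[Ly] T. Lyons. *Differential equations driven by rough signals.* Rev. Mat. Iberoam. 14 (1998).

[MZ] T. Matsuda, W. van Zuijlen. *Anderson Hamiltonians with singular potentials.* arXiv:2211.01199.

[Sy] K. Symanzik. *Proof and refinements of an inequality of Feynman.* J. Math. Phys. 6 (1965).

[Va] S. R. S. Varadhan. Appendix to K. Symanzik, *Euclidean quantum field theory.* In *Local Quantum Theory*, Academic Press, 1969.
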